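\documentclass[pra,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable solitons with arbitrarily many poles in a cubic-quintic nonlinear lattice under fractional diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stability of narrow multipole solitons of the fractional Schr\"{o}dinger equation whose focusing cubic and defocusing quintic terms carry the factors $\cos^2x$ and $\sin^2x$. For every L\'{e}vy index $1<\alpha<2$ and large propagation constant, each finite set of lattice sites supports a bound state with any prescribed signs of the peaks. We prove that this state is spectrally stable if and only if the signs alternate, although algebraic tails couple all peaks to each other, including those of equal sign. For equidistant peaks, the threshold of the propagation constant is independent of their number, so chains of all lengths share a semi-infinite stability region. The eigenvalues that decide the stability are found in an explicit asymptotic form. Narrow fundamental solitons are orbitally stable at $1<\alpha<2$ and unstable at $1/2<\alpha<1$.
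\\
\\
\textbf{key words:} Multipole solitons; Nonlinear lattice; Fractional diffraction; Spectral stability
\end{abstract}

\maketitle

\section{Introduction}

Spatial modulation of the nonlinearity can pin a soliton and change its stability \cite{FSW}. A periodic structure can also hold several solitons together. In discrete lattices with nearest-neighbor coupling, such bound states obey a simple rule: at weak coupling, they are stable only when consecutive peaks have opposite signs, and each in-phase pair of consecutive peaks contributes one unstable eigenvalue \cite{KKM,PKF,PKS}. Multi-pulse states of continuous periodic media with local dispersion have been analyzed rigorously as well \cite{BdR}.

In the fractional Schr\"{o}dinger equation (FSE) \cite{Laskin,Longhi} with L\'{e}vy index (LI) $\alpha<2$, solitons decay algebraically, and every peak interacts with all the others. Fundamental, dipole, and tripole solitons were found numerically in a Kerr lattice \cite{ZZ} and, by Zeng \textit{et al.} \cite{Zeng}, in the cubic-quintic (CQ) lattice considered here. The latter work reported stability intervals of the propagation constant $b$ that are bounded from above, and stability areas that shrink as poles are added. Later numerical studies addressed up to three poles in a lattice with a defect \cite{Gao}, up to six in a nonlocal medium with LI management \cite{Wang}, two-site modes of a discrete FSE \cite{Zhong}, and soliton pairs in the uniform FSE \cite{Decker}. On the rigorous side, the ground state of the uniform FSE is unique and nondegenerate \cite{FL}. Positive multi-peak states in an external potential were constructed in Ref.~\cite{DPW}, and their Morse index was recently computed \cite{Deng}. These two results concern a fixed number of positive peaks and the stationary equation. To our knowledge, the stability of sign-changing multipoles of the FSE has not been proved for any number of poles.

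The objective of this work is to solve the stability problem of the CQ lattice at large $b$, for all numbers, positions, and signs of on-site peaks. Two difficulties are specific to fractional diffraction. First, an alternating array contains many in-phase pairs, which act against its stability. We show that they never prevail, however irregular the positions are. Second, the softest mode of a long chain is weaker than the error of the reduced model, so a separate argument is needed to obtain a threshold independent of the length.

The model and the tools are introduced in Sec.~\ref{sec2}. The results are stated and proved in Sec.~\ref{sec3}, first for fundamental solitons and then for multipoles. Section~\ref{sec4} contains a summary and open questions.

\section{The model}
\label{sec2}

Following Ref.~\cite{Zeng}, we consider the equation
\begin{equation}
i\frac{\partial E}{\partial z}=\frac12\left(-\frac{\partial^2}{\partial x^2}\right)^{\alpha/2}E-(\cos^2x)|E|^2E+(\sin^2x)|E|^4E
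\label{FSE}
\end{equation}
and its solitons $E=U(x)e^{ibz}$, with real $U$ and power $P=\int U^2dx$. Throughout, $1/2<\alpha<2$. We set
\begin{equation}
\epsilon=(2b)^{-1/\alpha},\qquad y=x/\epsilon,\qquad U=\sqrt b\,u(y),\qquad \mu=\epsilon^{2-\alpha}/2 .
\end{equation}
With $\mathcal D=(-\partial_y^2)^{\alpha/2}$, the stationary equation becomes
\begin{equation}
\mathcal Du+u=f(y,u),\qquad f(y,u)=u^3-\frac{\sin^2(\epsilon y)}{\epsilon^2}\left(\epsilon^2u^3+\mu u^5\right).
\label{stat}
\end{equation}
The lattice period is now $L=\pi/\epsilon$. We often omit the argument $y$ of $f$.

Linearization with $E=\sqrt b\,(u+p+iq)e^{ibz}$ and $p,q\propto e^{\lambda z}$ gives
\begin{equation}
\lambda p=b\mathcal L_-q,\quad \lambda q=-b\mathcal L_+p,\qquad
\mathcal L_+=\mathcal D+1-f_u(u),\quad \mathcal L_-=\mathcal D+1-f(u)/u .
\label{lin}
\end{equation}
As in Ref.~\cite{Zeng}, stability means spectral stability: the whole $L^2$ spectrum of problem (\ref{lin}) is imaginary. The operators $\mathcal L_\pm$ are self-adjoint on the Sobolev space $H^\alpha$, their essential spectrum is $[1,\infty)$, and $\mathcal L_-u=0$. If $\mathcal L_+$ is invertible, $p$ can be eliminated. Then $\lambda$ is in the spectrum precisely when the operator
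\begin{equation}
\mathcal P(\gamma)=\mathcal L_--\gamma\mathcal L_+^{-1},\qquad \gamma=-\lambda^2/b^2,
\label{pencil}
\end{equation}
is not invertible. This reformulation is standard, see, e.g., Ref.~\cite{CP}.

Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$, and $\epsilon$ is small. Positive constants $C,c$, and the symbols $O$ and $o$ (for $\epsilon\to0$), depend only on $\alpha$ unless stated otherwise. In particular, they do not depend on the number or positions of the peaks. We use the Banach space $X$ with norm
\begin{equation}
\|v\|_X=\|v/\omega\|_\infty,\qquad \omega(y)=(1+|y|)^{-1-\alpha}.
\end{equation}
Since $\sin^2(\epsilon y)\le\epsilon^2y^2$, for $|v|\le C\omega(y)$ we have
\begin{equation}
|\partial_v^if|\le C\omega^{3-i}\quad(i=0,1,2),\qquad
|\partial_v^i(f-v^3)|\le C\mu\,\omega^{1-i}\quad(i=0,1),
\label{fb}
\end{equation}
and $f/v$ obeys the same bounds as $f_v$.

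The limit of Eq.~(\ref{stat}) is $\mathcal DQ+Q=Q^3$. We use the following results of Frank and Lenzmann \cite{FL}. This equation has an even positive ground state $Q\in X\cap H^{\alpha+1}$. The operator $\ell_+^0=\mathcal D+1-3Q^2$ has exactly one negative eigenvalue, with an even eigenfunction, and its kernel is spanned by $Q'$. By the Perron-Frobenius property, zero is the lowest eigenvalue of $\ell_-^0=\mathcal D+1-Q^2$, and it is simple. Scaling gives $\ell^0_+(Q/2+yQ'/\alpha)=-Q$, hence, on even functions,
\begin{equation}
\langle Q,(\ell_+^0)^{-1}Q\rangle=-\beta,\qquad \beta=\frac{\alpha-1}{2\alpha}\|Q\|^2 .
\label{beta}
\end{equation}

The operator $(\mathcal D+1)^{-1}$ is the convolution with a kernel $G$. Rotating the contour of its Fourier integral to the imaginary axis yields the known formula
\begin{equation}
G(y)=\frac{\sin(\pi\alpha/2)}{\pi}\int_0^\infty\frac{t^\alpha e^{-t|y|}\,dt}{|1+t^\alpha e^{i\pi\alpha/2}|^2}.
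\end{equation}
Thus $0<G\le C|y|^{-1-\alpha}$, and
\begin{equation}
\lim_{|y|\to\infty}|y|^{1+\alpha}G(y)=c_\alpha\equiv\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2).
\label{Gtail}
\end{equation}
As $\int G\,dy=1$, the convolution with $G$ is bounded on $X$, and $m\equiv\int Q\,dy=\int Q^3dy$.

We will need the following \emph{inversion rule}. If $|V|\le C\omega$ and $\ell=\mathcal D+1-V$ satisfies $\|\ell^{-1}\|\le\Lambda$, with $\Lambda\ge1$, then the map $w\mapsto w-G*(Vw)$ has an inverse on $X$ of norm at most $C\Lambda$. Indeed, the unique solution of $w-G*(Vw)=g$ is $w=g+v$ with $v=\ell^{-1}(Vg)$. Here $\|v\|_\infty\le C\|v\|_{H^\alpha}\le C\Lambda\|g\|_X$, and the relation $v=G*[V(v+g)]$ gives the bound in $X$. For even $V$, the rule also holds within the even functions.

Finally, the form $\langle v,\mathcal Dv\rangle$ equals $(c_\alpha/2)\iint[v(y)-v(y')]^2|y-y'|^{-1-\alpha}dy\,dy'$. For real $v$ and a bounded Lipschitz function $\Theta$, this implies the localization identity (cf. Ref.~\cite{FLS})
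\begin{equation}
\langle\Theta v,\mathcal D\Theta v\rangle-\langle\Theta^2v,\mathcal Dv\rangle
=\frac{c_\alpha}{2}\iint\frac{[\Theta(y)-\Theta(y')]^2}{|y-y'|^{1+\alpha}}\,v(y)v(y')\,dy\,dy' .
\label{loc}
\end{equation}

\section{Analytical results}
\label{sec3}

An \emph{array} is a set of sites $x=\pi n_j$, with integers $n_1<\dots<n_N$, and of signs $\sigma_j=\pm1$. It is \emph{alternating} if $\sigma_{j+1}=-\sigma_j$ for all $j<N$. We associate with it the symmetric $N\times N$ matrix $M$ defined by
\begin{equation}
\theta^TM\theta=-\sum_{j<k}\sigma_j\sigma_kK_{jk}(\theta_j-\theta_k)^2,\qquad K_{jk}=|n_j-n_k|^{-1-\alpha},
\label{M}
\end{equation}
and denote its eigenvalues by $\nu_1,\dots,\nu_N$. For $1<\alpha<2$, we prove the following statements.

\textbf{(I)} There is $b_0(\alpha)$ such that, at $b>b_0$, every array carries a soliton
\begin{equation}
U(x)=\sqrt b\,\Big[\sum_{j=1}^N\sigma_jQ\Big(\frac{x-\pi n_j}{\epsilon}\Big)+O(\mu)\Big],\qquad
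P=2^{-1/\alpha}N\,b^{1-1/\alpha}\left[\|Q\|^2+o(1)\right].
\label{profile}
\end{equation}
Its spectrum is imaginary, except possibly for $N$ pairs of eigenvalues $\pm\lambda_k$. Their squares are real, at least one of them is zero, and
\begin{equation}
\lambda_k^2=-\frac{\alpha\,c_\alpha m^2}{2^{1/\alpha}\pi^{1+\alpha}(\alpha-1)\|Q\|^2}\;b^{1-1/\alpha}\,[\nu_k+o(1)].
\label{lambda}
\end{equation}

\textbf{(II)} For each array and all sufficiently large $b$, this soliton is stable if and only if the array is alternating.

\textbf{(III)} For equidistant arrays, $n_{j+1}-n_j=d$, statement (II) holds in a region
\begin{equation}
b>b_*(\alpha,d)
\label{region}
\end{equation}
that depends neither on $N$ nor on the signs.

\textbf{(IV)} At large $b$, the fundamental soliton ($N=1$) is orbitally stable in $H^{\alpha/2}$. It also exists at large $b$ for $1/2<\alpha<1$, where it has a real unstable eigenvalue.

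The dipoles and tripoles of Ref.~\cite{Zeng} correspond to alternating arrays with $d=1$ and $N=2,3$.

\subsection{Fundamental solitons}

We look for an even solution $\phi=Q+w$ of Eq.~(\ref{stat}), which is equivalent to
\begin{equation}
w-G*(3Q^2w)=G*\left[f(Q+w)-Q^3-3Q^2w\right].
\end{equation}
By the inversion rule, the left-hand side has a bounded inverse on even functions in $X$. By Eq.~(\ref{fb}), the right-hand side has norm $O(\mu+\|w\|_X^2)$ and Lipschitz constant $O(\mu+\|w\|_X)$. The contraction principle gives a solution with
\begin{equation}
\|\phi-Q\|_X+\|\phi-Q\|_{H^\alpha}\le C\mu ,
\label{phi}
\end{equation}
where the second bound follows from the equation. To find the tail, we split the integral $\phi(y)=\int G(y-y')f(y',\phi(y'))dy'$ at $|y'|=|y|/2$. The outer part is $O(\omega(y)^3)$. Equation (\ref{Gtail}) and dominated convergence apply to the inner part, so that
\begin{equation}
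|y|^{1+\alpha}\phi(y)\to c_\alpha m\qquad\text{as }|y|\to\infty\text{ and }\epsilon\to0\text{ jointly}.
\label{tail}
\end{equation}

Let $\ell_\pm$ be the operators $\mathcal L_\pm$ for $u=\phi$. They differ from $\ell^0_\pm$ by $O(\mu)$ in norm. Since $\ell_-\phi=0$, it follows that $\ell_-\ge c$ on the orthogonal complement of $\phi$. The spectrum of $\ell_+$ consists of a simple eigenvalue below $-c$, a simple eigenvalue $\kappa=O(\mu)$ with an odd eigenfunction $e\to Q'$, and a part above $c$. On even functions, the inversion rule and Eq.~(\ref{beta}) give
\begin{equation}
\eta\equiv\ell_+^{-1}\phi,\qquad \|\eta\|_X\le C,\qquad \langle\phi,\eta\rangle=-\beta+o(1).
\label{eta}
\end{equation}

Now let $\alpha>1$, so that $\phi'\to Q'$ in $L^2$ by Eq.~(\ref{phi}). Differentiation of Eq.~(\ref{stat}) gives
\begin{equation}
\ell_+\phi'=-\epsilon^{-1}\sin(2\epsilon y)\left(\epsilon^2\phi^3+\mu\phi^5\right).
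\end{equation}
Divided by $\mu$, the right-hand side tends to $-2yQ^5$ in $L^2$. Taking the product with $e$, we find
\begin{equation}
\kappa=\mu\left[\frac{\int Q^6dy}{3\|Q'\|^2}+o(1)\right]>0,\qquad \|\ell_+^{-1}\|\le C/\mu .
\label{kappa}
\end{equation}
Thus a narrow soliton is pinned by the quintic part of the lattice.

The Grillakis-Shatah-Strauss theorem \cite{GSS} yields orbital stability under the following conditions: the Cauchy problem is locally well posed in the energy space, with conserved power and energy; the operator $\mathrm{diag}(\ell_+,\ell_-)$ has one negative eigenvalue, only the phase mode in its kernel, and the remaining spectrum positive and separated from zero; and $dP/db>0$. The first condition holds because $H^{\alpha/2}$ is an algebra for $\alpha>1$. The second has just been verified. Since $\ell_+$ is invertible, the soliton lies on a smooth branch, along which $dP/db$ is a positive multiple of $-\langle\phi,\eta\rangle>0$.

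For $1/2<\alpha<1$ we have $\langle\phi,\eta\rangle>0$, and the Vakhitov-Kolokolov argument \cite{VK} applies. On even functions, $\ell_-+t\ell_+^{-1}$ is positive definite at small $t>0$ and has a negative direction at large $t$. Its essential spectrum stays in $[1,\infty)$, because $\ell_+^{-1}$ is nonnegative up to a rank-one term. It therefore has a kernel at some $t>0$, and $\lambda=b\sqrt t$ is an eigenvalue. This proves (IV).

\subsection{Multipoles}

From now on, $1<\alpha<2$. We define $\delta=L^{-1-\alpha}$ and $\rho=\delta/\mu\sim\epsilon^{2\alpha-1}$. The analysis rests on the ordering
\begin{equation}
\delta\ll\rho\ll\epsilon^\alpha\ll\epsilon\ll\mu,\qquad \rho^2\ll\delta .
\label{order}
\end{equation}

\subsubsection{Existence}

We use one unknown function per cell, in the spirit of the anti-continuum construction \cite{MA}. Put $a_n=\sigma_j$ for $n=n_j$, and $a_n=0$ at the other integers. Let $I=[-L/2,L/2)$, and consider the system
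\begin{equation}
u_n=G*\left[1_I\,f(u_n+r_n)\right],\qquad r_n(y)=\sum_{k\ne n}u_k\big(y+(n-k)L\big).
\label{system}
\end{equation}
By periodicity, each solution with $\sup_n\|u_n\|_X<\infty$ yields a solution $u(y)=\sum_nu_n(y-nL)$ of $u=G*f(u)$. For $|y|\le3L/4$ we have $|r_n|\le C\delta\sum_k\omega(n-k)\|u_k\|_X$ and $\delta\le C\omega(y)$. Outside $I$ we have $\omega\le C\delta$. Define
\begin{equation}
R_n=1_I\left[f(u_n+r_n)-f(u_n)\right]-(1-1_I)f(u_n).
\end{equation}
For sequences $(u_n)$ and $(\tilde u_n)$ bounded in $X$, Eq.~(\ref{fb}) then gives
\begin{equation}
\|R_n\|_X\le C\delta,\qquad \|R_n-\tilde R_n\|_X\le C\delta\sum_k\omega(n-k)\|u_k-\tilde u_k\|_X .
\label{R}
\end{equation}
With $u_n=a_n\phi+w_n$ and $V_n=f_u(a_n\phi)$, system (\ref{system}) reads
\begin{equation}
w_n-G*(V_nw_n)=G*\left[f(a_n\phi+w_n)-f(a_n\phi)-V_nw_n+R_n\right].
\label{fixed}
\end{equation}
By Eq.~(\ref{kappa}), the left-hand side has an inverse of norm at most $C/\mu$. The terms in the brackets other than $R_n$ add up to $O(\|w_n\|_X^2)$, with Lipschitz constant $O(\|w_n\|_X)$. For a large fixed $C_1$, Eq.~(\ref{fixed}) therefore defines a map of the ball $\sup_n\|w_n\|_X\le C_1\rho$ into itself, with Lipschitz constant $O(\rho/\mu)=o(1)$. Its unique fixed point defines the soliton:
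\begin{equation}
u=\sum_j\sigma_j\phi_j+w,\qquad \|w\|_\infty\le C\rho .
\label{u}
\end{equation}
Here and below, $g_j(y)=g(y-n_jL)$ for a single-site function $g$.

We will also compare the solitons $u,\tilde u$ of two arrays $a,\tilde a$. Let $e_n=\|u_n-\tilde u_n\|_X$. These numbers are bounded by $C$. Where $a_n=\tilde a_n$, Eqs.~(\ref{R}) and (\ref{fixed}) give $e_n\le C(\rho/\mu)\sum_k\omega(n-k)e_k$. The sum of this convolution kernel is less than $1/2$, so iteration yields
\begin{equation}
\|u-\tilde u\|_{L^1}\le C\sum_ne_n\le C\,\#\{n:\,a_n\ne\tilde a_n\}.
\label{compare}
\end{equation}
The choice $\tilde a=0$ shows that $\|u\|_{L^1}\le CN$. Hence $u\in H^\alpha$ and $\|w\|^2\le\|w\|_\infty\|w\|_{L^1}\le C\rho N$. Together with Eq.~(\ref{phi}) and the overlap bound (\ref{gram}) below, this proves Eq.~(\ref{profile}). For a single site we recover $u=\sigma_1\phi_1$, since the two equations give $c\mu\|w\|\le C\rho\|w\|$.

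\subsubsection{Reduction of the stability problem}

For $g\in X$, define $T_g\theta=\sum_j\theta_j\sigma_jg_j$, which maps $\mathbb R^N$ to $L^2$. Since $\omega*\omega\le C\omega$, the Schur test gives, in the operator norm,
\begin{equation}
T_g^*T_{\tilde g}=\langle g,\tilde g\rangle+O(\delta)\|g\|_X\|\tilde g\|_X .
\label{gram}
\end{equation}
For $|y-nL|\le3L/4$, the function $u$ is bounded by $C\omega(y-nL)$ and differs from $a_n\phi(y-nL)$ by $O(\rho)$. By Eq.~(\ref{fb}), the potentials of $\mathcal L_\pm$ differ there from the single-site potentials by $O(\rho)$. Consequently, for $g=\phi$ or $\eta$,
\begin{equation}
|\mathcal L_\pm g_j-(\ell_\pm g)_j|\le C\rho\,\omega(n-n_j)\,\omega(y-nL),\qquad y\in nL+I .
\label{point}
\end{equation}
For $n\ne n_j$, we have used that $|g_j|\le C\delta\,\omega(n-n_j)$ and that both potentials are $O(\omega(y-nL))$. Young's inequality for sequences now gives
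\begin{equation}
\mathcal L_-T_\phi=O(\rho),\qquad \mathcal L_+T_\eta=T_\phi+O(\rho).
\label{quasi}
\end{equation}

Next, choose a smooth function $\chi$, supported in $[-3/4,3/4]$ and equal to $1$ on $[-1/4,1/4]$, such that $\chi_n(y)=\chi(y/L-n)$ satisfy $\sum_n\chi_n^2=1$. We sum identity (\ref{loc}) over $\Theta=\chi_n$. The numerator on the right is then at most $C\min(1,|y-y'|^2/L^2)$, so the Schur test bounds the right-hand side by $CL^{-\alpha}\|v\|^2$. Therefore
\begin{equation}
\langle v,\mathcal L_\pm v\rangle=\sum_n\langle\chi_nv,\ell_\pm^{(n)}\chi_nv\rangle+O(\epsilon^\alpha)\|v\|^2,
\label{IMS}
\end{equation}
where $\ell^{(n)}_\pm$ is the translate of $\ell_\pm$ at an occupied site, and $\mathcal D+1$ at an empty one.

By Eqs.~(\ref{kappa}), (\ref{order}), and (\ref{IMS}), $\mathcal L_+\ge c\mu$ on a subspace of codimension at most $N$. By Eqs.~(\ref{eta}), (\ref{gram}), and (\ref{quasi}), $\mathcal L_+\le-c$ on the $N$-dimensional range of $T_\eta$. Thus $\mathcal L_+$ has exactly $N$ negative eigenvalues, and
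\begin{equation}
\|\mathcal L_+^{-1}\|\le C/\mu,\qquad \mathcal L_+^{-1}T_\phi=T_\eta+O(\rho/\mu),\qquad T_\phi^*\mathcal L_+^{-1}T_\phi=-\beta+o(1).
\label{Lplus}
\end{equation}
For $\mathcal L_-$, Eq.~(\ref{IMS}) gives $\langle v,\mathcal L_-v\rangle\ge c\|v\|^2-C|T^*_{\chi_0\phi}v|^2$, while $T_{\chi_0\phi}-T_\phi=o(1)$ by Eq.~(\ref{gram}). Hence $\mathcal L_-\ge c$ on the orthogonal complement of the range of $T_\phi$.

Write $v=T_\phi\theta+v_\perp$, with $v_\perp$ in this complement. Equations (\ref{quasi}) and (\ref{Lplus}) yield
\begin{equation}
\langle v,\mathcal P(\epsilon)v\rangle\ge(c\epsilon-C\rho)|\theta|^2-C\epsilon|\theta|\,\|v_\perp\|+(c-C\epsilon/\mu)\|v_\perp\|^2 .
\end{equation}
By Eq.~(\ref{order}), the operator $\mathcal S=\mathcal P(\epsilon)$ is positive definite. We may thus write
\begin{equation}
\mathcal P(\gamma)=\mathcal S^{1/2}\left[1+(\epsilon-\gamma)\mathcal A\right]\mathcal S^{1/2},\qquad
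\mathcal A=\mathcal S^{-1/2}\mathcal L_+^{-1}\mathcal S^{-1/2}.
\label{factor}
\end{equation}
The operator $\mathcal A$ is bounded and self-adjoint. The range of $\mathcal S^{-1/2}$ contains the negative eigenspace of $\mathcal L_+$, so the negative spectrum of $\mathcal A$ consists of exactly $N$ eigenvalues $t_k$. It follows that $\mathcal P(\gamma)$ is invertible unless $\gamma$ is real and larger than $\epsilon$, or equals one of the real numbers $\gamma_k=\epsilon+1/t_k<\epsilon$. In the former case $\lambda$ is imaginary. Oscillatory instabilities are thereby excluded, and the soliton is stable if and only if all $\gamma_k\ge0$. Since $\mathcal L_-u=0$, one of the $\gamma_k$ vanishes. Equation (\ref{factor}) also shows that, for real $\gamma<\epsilon$,
\begin{equation}
\#\{k:\gamma_k>\gamma\}=\text{number of negative eigenvalues of }\mathcal P(\gamma).
\label{count}
\end{equation}

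To locate the $\gamma_k$, we compute the matrix $B=T_\phi^*\mathcal L_-T_\phi$. Consider $\langle\phi_j,\mathcal L_-\phi_k\rangle$ with $j\ne k$. By Eq.~(\ref{point}), the cells $n\ne n_j$ contribute at most
\[
C\rho\delta\sum_n\omega(n-n_j)\omega(n-n_k)\le C\rho\delta K_{jk}.
\]
In the cell $n_j$, we use $\mathcal L_-\phi_k=[f(\phi_k)/\phi_k-f(u)/u]\phi_k$ and measure $y$ from the center of the cell. The bracket is bounded by $C\omega^2$ and tends to $-Q^2$. The ratio $\phi_k/(\delta K_{jk})$ is bounded, and tends to $c_\alpha m$ by Eq.~(\ref{tail}). Both limits hold at each fixed $y$, uniformly in the array. Dominated convergence gives
\begin{equation}
B_{jk}=-c_\alpha m^2\delta\,\sigma_j\sigma_kK_{jk}[1+o(1)],\qquad j\neq k .
\end{equation}
The diagonal follows from $\mathcal L_-u=0$ and Eqs.~(\ref{u}) and (\ref{point}), which give $\sum_kB_{jk}=-\sigma_j\langle\mathcal L_-\phi_j,w\rangle=O(\rho^2)=o(\delta)$. The rows of $M$ sum to zero, and $\sum_{k\ne j}K_{jk}\le C$. Hence $\|M\|\le C$ and $B=-c_\alpha m^2\delta[M+o(1)]$ in norm.

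For $\gamma=s\delta$ with bounded $s$, we obtain
\begin{equation}
\langle v,\mathcal P(\gamma)v\rangle=\delta\,\theta^T\left[s\beta-c_\alpha m^2M+o(1)\right]\theta+O(\rho)|\theta|\,\|v_\perp\|+\langle v_\perp,\mathcal P(\gamma)v_\perp\rangle .
\end{equation}
The last term is at least $c\|v_\perp\|^2$, so the mixed term can be absorbed at the cost of $C\rho^2|\theta|^2=o(\delta)|\theta|^2$. This bounds the number (\ref{count}) from above, and the choice $v_\perp=0$ bounds it from below. The two bounds are the numbers of $k$ with $c_\alpha m^2\nu_k>s\beta\mp o(1)$. With both sets ordered, this means that $\gamma_k=\delta[c_\alpha m^2\nu_k/\beta+o(1)]$. Substitution in $\lambda_k^2=-b^2\gamma_k$ gives Eq.~(\ref{lambda}) and completes the proof of (I).

\subsubsection{Stability of alternating arrays}

For an alternating array, the terms of form (\ref{M}) with even $k-j$ are negative. We control them by means of the following inequality, valid for all real $h_1,\dots,h_N$:
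\begin{equation}
\sum_{j<k}(-1)^{k-j+1}(h_k-h_j)_+\ge0,\qquad (h)_+\equiv\max(h,0).
\label{hyper}
\end{equation}
It is a one-sided version of the hypermetric inequalities \cite{DL}. Since $(h_k-h_j)_+$ is the length of the set $\{t:h_j<t\le h_k\}$, it suffices to prove it for $h_j\in\{0,1\}$, when $(h_k-h_j)_+=h_k-h_jh_k$. Put $H=\sum_kh_k$ and $Z=\sum_k(-1)^{k+1}h_k$. The linear terms sum to $(H-Z)/2$, and the quadratic ones to $(Z^2-H)/2$. The total, $Z(Z-1)/2$, is nonnegative because $Z$ is an integer.

We substitute $h_j=\pm\theta_j-\tau n_j$ in Eq.~(\ref{hyper}), integrate over $\tau>0$, and add the results for the two signs. As $\int_0^\infty(\Delta-\tau r)_+d\tau=(\Delta)_+^2/(2r)$ for $r>0$, this gives
\begin{equation}
\sum_{j<k}(-1)^{k-j+1}\frac{(\theta_k-\theta_j)^2}{n_k-n_j}\ge0 .
\label{one}
\end{equation}

To pass to the exponent $1+\alpha$, we average over intervals, using P\'{o}lya's representation of convex kernels \cite{Polya}. For $p>0$, assign to the intervals $W=(t,t')$ the measure $d\Omega_p=p(p+1)(t'-t)^{-p-2}dt\,dt'$. The intervals containing both $n_j$ and $n_k$ have measure $|n_j-n_k|^{-p}$. Let $r=n_{i+1}-n_i$. The intervals with $n_i-1<t<n_i$ and $n_{i+1}<t'<n_{i+1}+1$ contain only these two occupied sites, and have measure
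\begin{equation}
F_p(r)=r^{-p}-2(r+1)^{-p}+(r+2)^{-p}>0 .
\end{equation}
The sites inside any $W$ again form an alternating array, so Eq.~(\ref{one}) applies to them. We integrate its left-hand side with respect to $d\Omega_\alpha$, and keep only the intervals just described:
\begin{equation}
\theta^TM\theta\ge\sum_{i=1}^{N-1}\frac{F_\alpha(n_{i+1}-n_i)}{n_{i+1}-n_i}\,(\theta_{i+1}-\theta_i)^2 .
\label{positive}
\end{equation}
Thus $M$ has $N-1$ positive eigenvalues. At large $b$, $N-1$ of the $\gamma_k$ are therefore positive, and the remaining one is zero. Every alternating array is stable.

For example, the densely packed dipole has the nonzero eigenvalue $\nu=2$, and the tripole has $\nu=3$ and $\nu=1-2^{-\alpha}$. Equation (\ref{lambda}) converts these numbers into the frequencies of power exchange between the poles.

\subsubsection{Instability of all other arrays}

Suppose that $\sigma_i=\sigma_{i+1}$ for some $i$, and let $r=n_{i+1}-n_i$. We show that
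\begin{equation}
\min_k\nu_k\le-c(\alpha,r)<0,
\label{negative}
\end{equation}
whatever the rest of the array is. Take $R>4(r+1)$, and set $\zeta(t)=\chi((t-n_i)/R)$, $h=\zeta^2$, and $\theta_j=(-1)^j\sigma_j\zeta(n_j)$. Expansion of Eq.~(\ref{M}) gives
\begin{equation}
\theta^TM\theta=\sum_{j<k}K_{jk}\left[(-1)^{j+k}-\sigma_j\sigma_k\right]\left[h(n_j)+h(n_k)\right]-\sum_{j<k}(-1)^{j+k}K_{jk}\left[\zeta(n_j)-\zeta(n_k)\right]^2 .
\end{equation}
The modulus of the second sum is at most $CR\sum_{n\ge1}n^{-1-\alpha}\min(1,n^2/R^2)\le CR^{1-\alpha}$.

In the first sum, we write $K_{jk}$ as the $\Omega_{1+\alpha}$ measure of the intervals containing both sites. In terms of the center $t_W$ and length $l$ of an interval, $d\Omega_{1+\alpha}=Cl^{-3-\alpha}dt_W\,dl$. We then replace $h(n_j)+h(n_k)$ by $2h(t_W)$ and estimate the error.

For a given pair and a given $l$, the admissible centers fill a segment shorter than $l$, symmetric about $(n_j+n_k)/2$. For $l\le R$, Taylor's formula bounds the integral of the error over this segment by $Cl^3/R^2$, and at most $CRl$ pairs contribute. For $l>R$ we bound the two expressions separately. An interval contains at most $Cl^2$ pairs and $\int h\,dt\le CR$, while at most $CRl$ pairs have $h(n_j)+h(n_k)\neq0$. Each expression therefore contributes at most $CRl^2$. The total error is at most
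\[
\frac CR\int_0^Rl^{1-\alpha}dl+CR\int_R^\infty l^{-1-\alpha}dl\le CR^{1-\alpha}.
\]
We arrive at
\begin{equation}
\theta^TM\theta=\int h(t_W)\Big\{\Big[\sum_{n_j\in W}(-1)^j\Big]^2-\Big[\sum_{n_j\in W}\sigma_j\Big]^2\Big\}d\Omega_{1+\alpha}+O(R^{1-\alpha}).
\end{equation}
The two inner sums have the same parity, and the first is $0$ or $\pm1$. Hence the integrand is never positive. It equals $-4$ on the intervals that define $F_{1+\alpha}(r)$ for the in-phase pair. Thus $\theta^TM\theta\le-4F_{1+\alpha}(r)+CR^{1-\alpha}$. Fixing a large $R=R(\alpha,r)$ and using $|\theta|^2\le CR$, we obtain Eq.~(\ref{negative}).

By Eq.~(\ref{lambda}), the soliton has a real positive eigenvalue once $b$ exceeds a threshold that depends only on $\alpha$ and $r$. This completes the proof of (II), and proves the instability part of (III).

The nearest-neighbor rule for \emph{counting} the unstable eigenvalues \cite{PKF} does not carry over. Take the sites $(0,1,2,D)$ with signs $(+,+,-,-)$, and let $\Delta_i=\theta_{i+1}-\theta_i$. The first three sites contribute $-\Delta_1^2+\Delta_2^2+2^{-1-\alpha}(\Delta_1+\Delta_2)^2$ to Eq.~(\ref{M}), which is a form with determinant $-1$. All other coefficients are $O(D^{-1-\alpha})$, and that of $\Delta_3^2$ is asymptotic to $+D^{-1-\alpha}$. At large $D$, the matrix $M$ has one negative and two positive eigenvalues. At large $b$ there is then only one unstable eigenvalue, although the array has two in-phase consecutive pairs.

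\subsubsection{Chains of arbitrary length}

It remains to prove the stability part of (III). Let $n_j=jd$ and $\sigma_j=(-1)^j$, $j=1,\dots,N$. Constants may now depend on $d$. Equation (\ref{lambda}) is insufficient here, since the least positive $\nu_k$ tends to zero as $N$ grows. Instead, we construct a subspace of dimension $N-1$ on which $\mathcal L_-$ is negative. Stability then follows from Eq.~(\ref{count}) at $\gamma=0$.

We first show that the positive and negative parts of the exact solution cancel along the chain. By uniqueness of the fixed point, $-u(y-dL)$ is the soliton of the array $\tilde a_n=-a_{n-d}$. This array differs from $a$ at just two sites, so Eq.~(\ref{compare}) gives $\|u+u(\cdot-dL)\|_{L^1}\le C$. Therefore, uniformly in $y$ and $N$,
\begin{equation}
2\int_{-\infty}^yu\,dy'=\int_{-\infty}^y\left[u(y')+u(y'-dL)\right]dy'+\int_{y-dL}^yu\,dy'=O(1).
\label{neutral}
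\end{equation}

We pass to the variable $t=y/(dL)$ and the density $\varrho(t)=dL\,u(dLt)$. Let $\varrho_0$ consist of point masses $m\sigma_j$ at $t=1,\dots,N$. Both $\varrho$ and $\varrho_0$ have uniformly bounded primitives. Further, $L\|w\|_\infty=O(\epsilon^{2\alpha-2})$ and $L|\phi(dLt)|\le CL^{-\alpha}|t|^{-1-\alpha}$. Hence two more properties hold as $\epsilon\to0$, uniformly in $N$ and along the line:

(a) on each unit interval centered at an integer, the integral of $|\varrho|$ is bounded, and that of $\varrho-\varrho_0$ tends to zero;

(b) $\varrho\to0$ uniformly outside any fixed distance from the integers.

Choose a smooth function $\vartheta$, equal to $0$ for $t\le1/4$ and to $1$ for $t\ge3/4$. For $\Delta\in\mathbb R^{N-1}$, put $\Theta(t)=\sum_{i=1}^{N-1}\Delta_i\vartheta(t-i)$. Since $\mathcal L_-u=0$, identity (\ref{loc}) gives the exact relation
\begin{equation}
\langle\Theta u,\mathcal L_-\Theta u\rangle=\frac{c_\alpha}{2(dL)^{1+\alpha}}J[\varrho],\qquad
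J[\varrho]=\iint\frac{[\Theta(t)-\Theta(t')]^2}{|t-t'|^{1+\alpha}}\varrho(t)\varrho(t')\,dt\,dt' .
\end{equation}
The kernel vanishes near the points $(j,j)$, so $J[\varrho_0]$ is well defined. By Eq.~(\ref{positive}) for unit spacing,
\begin{equation}
J[\varrho_0]\le-2m^2F_\alpha(1)|\Delta|^2 .
\label{J0}
\end{equation}
Using a smooth cutoff function of $(t-t')/R$, with $R\ge1$, we split the kernel into a far part, supported at $|t-t'|\ge R$, and a near part, supported at $|t-t'|\le2R$.

In the far part, we integrate by parts once in each variable. There are no boundary terms, because the kernel decays and the primitives are bounded. With $r=|t-t'|$ and $A=|\Theta(t)-\Theta(t')|$, the mixed derivative of this kernel is bounded by
\[
C\left\{r^{-3-\alpha}A^2+r^{-2-\alpha}A\left(|\Theta'(t)|+|\Theta'(t')|\right)+r^{-1-\alpha}|\Theta'(t)\Theta'(t')|\right\}.
\]
We have $\|\Theta(\cdot+r)-\Theta\|\le r\|\Theta'\|$ and $\|\Theta'\|\le C|\Delta|$. The integral of the bound over $r\ge R$ is thus at most $CR^{-\alpha}|\Delta|^2$. This estimates the far parts of both $J[\varrho]$ and $J[\varrho_0]$.

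For the near part, we fix $R$ and divide the plane into unit squares centered at integer points $(j,k)$. Only squares with $|j-k|\le2R+1$ contribute. On each of them, the kernel is a quadratic form in the $\Delta_i$ with $|i-j|\le2R+2$. Up to translation, its coefficients belong to a finite set of functions of $(t,t')$. Where both variables are farther than $1/8$ from the integers, these functions are $O(|t-t'|^{1-\alpha})$, hence integrable, and their contribution tends to zero by (b). On the rest of the square they are continuous, so, by (a) and (b), their integrals tend to those for $\varrho_0$. Each $\Delta_i$ occurs in a number of squares bounded in terms of $R$. The near parts of $J[\varrho]$ and $J[\varrho_0]$ therefore differ by $o(1)|\Delta|^2$, uniformly in $N$.

Combining these estimates with Eq.~(\ref{J0}), we find
\begin{equation}
J[\varrho]\le\left[-2m^2F_\alpha(1)+CR^{-\alpha}+o(1)\right]|\Delta|^2 .
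\end{equation}
We first choose $R$ large and then $\epsilon$ small, both independently of $N$, to make the bracket negative. The functions $\Theta u$ then form the required subspace. This proves (III).

We can now compare the results with those of Ref.~\cite{Zeng}. For the fundamental solitons, dipoles, and tripoles, that work reported the critical LI values $1.45$, $1.6$, and $1.8$ at $b=2$. It also reported upper stability boundaries $b\approx2$ (at $\alpha=1.5$) and $b\approx2.9$ and $1.8$ (at $\alpha=1.8$). According to Eq.~(\ref{region}), the set of $b$ at which stable solitons of these types exist is unbounded for every $1<\alpha<2$, and adding poles does not raise the critical LI at large $b$. We have not evaluated $b_*$, so the proofs do not decide the stability at the moderate values of $b$ used in those computations.

\section{Conclusion}
\label{sec4}

We have determined the spectral stability of all finite on-site arrays of narrow solitons in the fractional CQ lattice with $1<\alpha<2$. The stable arrays are exactly the alternating ones, for arbitrary positions of the poles. Equidistant alternating chains of every length are stable in a common region $b>b_*(\alpha,d)$. The frequencies and growth rates of the phase modes are given by Eq.~(\ref{lambda}). Narrow fundamental solitons are orbitally stable in the same range of LI and unstable at $1/2<\alpha<1$, so their critical LI is $1$.

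Several questions remain open. They include the numerical value of $b_*$, the borderline case $\alpha=1$, and the existence of a length-independent threshold for irregular alternating arrays with bounded gaps. The multipoles have been shown to be stable in the spectral sense only, and their nonlinear evolution over very long distances requires a separate analysis.

\end{document}
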